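\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\newcommand{\proofof}[1]{\par\bigskip\noindent\textbf{Proof of #1.}\quad}

\title{\bfseries Uniform Generation in Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed number of strands, we show that a braid with crossing number $k$ can be drawn exactly uniformly in expected time polynomial in~$k$. The proof rests on a straightening property of braid diagrams. For every $\eta>0$, this property gives the crossing number of any diagram of size $\ell$, up to an additive constant, in time $O(e^{\eta\ell})$. If a small error in total variation is allowed, the sampler extends to every finite generating set of every acylindrically hyperbolic group whose word problem is solvable in exponential time.

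\medskip\noindent\textbf{Keywords:} braid group, uniform generation, crossing number
\end{abstract}

\section{Introduction}

A uniform sampler for a finitely generated monoid or group receives an integer $k$ and outputs each element of length $k$ with the same probability. The usual constructions start from a set of shortest representatives described by an automaton. For trace monoids, Abbes and Mairesse~\cite{AM} use the Cartier--Foata automaton, from which they derive a Markov chain and sampling algorithms. Positive braids can be treated in the same spirit~\cite{AGJM}, and Gebhardt and Gonz\'alez-Meneses generate them uniformly in polynomial time~\cite{GG}. In these monoids all the words representing an element have the same length. The present paper deals with braid \emph{groups}, where cancellations make the length itself hard to find.

The braid group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\geq2$ and $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$. The length of a braid with respect to the $\sigma_i^{\pm1}$ is its \emph{crossing number}, the least number of crossings in a diagram representing it. Drawing a random word does not give a uniform braid: $\sigma_1^{2k}$ has a single shortest word, whereas $(\sigma_1\sigma_3)^k$ has exponentially many. The gap between random products and uniform elements, with braid groups as a motivating example, is discussed by Vershik~\cite{V}.

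Shortest words are well understood in $B_3$~\cite{Be,Sa,MaMa}, and in $B_n$ for the larger set of Garside generators~\cite{Ch}. For the crossing number and $n\geq4$, we know of no automaton of shortest representatives, no formula for the number of braids of length~$k$, and no efficient uniform sampler; see~\cite{Fr} for exhaustive enumerations in~$B_4$. Recognizing shortest words is co-NP-complete when $n$ is part of the input~\cite{PR}, and we know of no polynomial algorithm for any fixed $n\geq4$.

Our main result, Theorem~\ref{thm:main}, is that \emph{for every $n$, braids of $B_n$ with crossing number $k$ can be generated exactly uniformly in expected time polynomial in~$k$}. There are three steps. First, the search for a shortest word can be confined to the factors that make little progress in the curve graph, and such factors are exponentially rare. Second, for every $\eta>0$, the crossing number of any word of length $\ell$ can be found up to an additive constant in time $O(e^{\eta\ell})$ (Theorem~\ref{thm:approx}). Third, this estimate guides an exact search, whose cost on the rare factors is outweighed by their rarity.

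Only the second step uses a special feature of braids: strands that travel together can all be rerouted along the cheapest of them. Without that step we still obtain an almost uniform sampler in polynomial time for a large class of groups and arbitrary generating sets (Theorem~\ref{thm:general}). The class includes mapping class groups, $\mathrm{Out}(F_r)$, and the irreducible right-angled Artin groups, which have the same presentations as irreducible trace monoids.

Throughout, the group is fixed. The degrees of the polynomials and the constants built into the algorithms depend on it, and we do not estimate them. We do not settle the worst-case complexity of the exact crossing number.

A warm-up (\S~\ref{sec:warm}) reduces generation to a counting estimate and a membership test. The counting estimates are in \S~\ref{sec:hyp}, and the crossing number is studied in \S~\ref{sec:braids}. The samplers are assembled in \S~\ref{sec:gen}. All proofs are in the Appendix.

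\section{Warm-up: generation by halving}
\label{sec:warm}

Let $\LL$ be a language over a finite alphabet, closed under taking factors, and let $\LL_k$ be its set of words of length~$k$. The \emph{halving algorithm} draws a word of $\LL_k$ directly if $k\leq1$. Otherwise it makes independent trials until one succeeds. A trial draws $u\in\LL_{\lfloor k/2\rfloor}$ and $u'\in\LL_{\lceil k/2\rceil}$ recursively and independently, and succeeds if $uu'\in\LL$. To check this, the letters of $u'$ are appended to $u$ one at a time, stopping at the first failure. Each step is a \emph{test at~$w$}: for a word $w$ known to be in $\LL$ and a letter~$s$, decide whether $ws\in\LL$. This is the dimerization method for self-avoiding walks~\cite[Ch.~9]{MS}.

\begin{lemma}
\label{lem:halving}
Assume that $e^{vk}\leq\#\LL_k\leq Ce^{vk}$ for all~$k$. Then the output of the halving algorithm is uniform in~$\LL_k$. The expected number of trials is at most $\poly(k)$, and the expected number of tests at any given $w\in\LL$ is at most $\poly(k)\,e^{-v|w|}$.
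\end{lemma}

For a fixed irreducible trace monoid, the lexicographic normal forms satisfy the hypothesis, with $e^{-v}$ the principal root of the M\"obius polynomial~\cite{AM}, and the tests are easy. For groups, the useful feature of Lemma~\ref{lem:halving} is that tests need only be fast \emph{on average}.

\section{Shortest words in acylindrically hyperbolic groups}
\label{sec:hyp}

\paragraph{Basics.}
Let $\Gamma$ be a group with identity $1$ and a finite symmetric generating set~$S$. We write $|x|$ for the length, $d(x,y)=|x^{-1}y|$ for the distance, and $\Gamma_k$, $\Gamma_{\leq k}$ for spheres and balls. The growth rate is $v=\lim\frac1k\log\#\Gamma_k$. By submultiplicativity, $\#\Gamma_k\geq e^{vk}$. A word defines a \emph{path} in the Cayley graph. Its \emph{excess} is its number of letters minus the length of the element it represents. The \emph{normal form} of $x$ is the lexicographically least of its shortest words. Factors of normal forms are normal forms.

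An isometric action of $\Gamma$ on a $\delta$-hyperbolic graph $X$ is \emph{acylindrical} if, for every~$t$, the number of elements that move each of two sufficiently distant points by at most $t$ is bounded. The group is \emph{acylindrically hyperbolic} if it has a non-elementary action of this kind~\cite{Os}. We fix such an action and a vertex $o\in X$, and we put $\|x\|=d_X(o,xo)$.

\paragraph{Paths over a common segment.}
A path \emph{runs over} a geodesic segment $J$ of $X$ if $J$ lies within $20\delta$ of a geodesic of $X$ joining the images of its endpoints. The next lemma is a variant of the divergence estimates of Mathieu and Sisto~\cite{MaSi}.

\begin{lemma}
\label{lem:meet}
For every $A$ there is $R$ with the following property. If a segment $J$ has length $|J|\geq R$, then any two paths of length at most $A|J|$ that run over $J$ contain respective vertices $p,q$ such that $d(p,q)\leq R$ and $po,qo$ are within $R$ of~$J$.
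\end{lemma}

As a consequence, a word of small excess cannot retrace much of its course in~$X$.

\begin{lemma}
\label{lem:back}
For all $\varepsilon>0$ and $s\geq0$, the following holds for all large~$M$. If a word of excess at most $s$, representing~$x$, is cut into $m$ factors $x_1,\dots,x_m$ of at most $M$ letters each, then
\[
\|x_1\|+\dots+\|x_m\|\leq\max\bigl\{1000\|x\|,\ \varepsilon(m+1)M\bigr\}.
\]
\end{lemma}

\paragraph{Growth. Slow elements.}
We need two counting estimates.

\begin{proposition}
\label{prop:count}
There are $C,\varepsilon,\theta>0$ such that, for all $k$:
\begin{enumerate}
\item $\#\Gamma_{\leq k}\leq Ce^{vk}$;
\item $\#\{x\in\Gamma_k:\|x\|\leq\varepsilon k\}\leq Ce^{(v-\theta)k}$.
\end{enumerate}
\end{proposition}

The first is proved by adapting the separators and forbidden words of Fujiwara and Sela~\cite{FS}. The second uses an insertion argument in the manner of Yang~\cite{Y}. Growth gaps in this generality are the subject of recent work of Ding and Yang~\cite{DY}. We claim no novelty for Proposition~\ref{prop:count}, and prove it because we need these exact forms.

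From now on $\varepsilon$ and $\theta$ are fixed as in Proposition~\ref{prop:count}. An element $x$ is \emph{slow} if $\|x\|\leq\varepsilon|x|$. We put $\varepsilon_1=\varepsilon/4000$.

\paragraph{Links.}
Let $R$ and $L_0$ be constants, and let $w$ be a word whose path has vertices $w_0=1,w_1,\dots,w_k$.

\begin{definition}
A \emph{site} of $w$ is a pair $(i,a)$ with $0\leq i\leq k$ and $a\in\Gamma_{\leq R}$. The element $z=(w_ia)^{-1}w_jb$ is a \emph{link} from $(i,a)$ to $(j,b)$ if $|j-i|\leq L_0$ or $\|z\|\leq\varepsilon_1|j-i|$. Its \emph{span} is $|j-i|$.
\end{definition}

\begin{proposition}
\label{prop:links}
The constants $R$ and $L_0$ can be chosen so that, for every word~$w$, the normal form of $w_k$ is the concatenation of the normal forms of a chain of links from $(0,1)$ to $(k,1)$.
\end{proposition}

Every such chain represents $w_k$. Hence, once the normal forms of the links are known, that of $w_k$ is found in polynomial time by Dijkstra's algorithm, with words compared by length and then lexicographically.

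\section{The crossing number of braids}
\label{sec:braids}

\paragraph{Weighted strands. Cabling.}
Give the strands positive integer weights $\omega_1,\dots,\omega_n$, indexed by their initial positions. A crossing of strands $i$ and $j$ costs $\omega_i\omega_j$, and $\cost(w)$ is the total cost of the crossings of a word~$w$. With unit weights this is the number of letters.

Braids act on the curves of a disc with $n$ punctures. For $2\leq m<n$, let $\alpha_m$ be the round curve enclosing the first $m$ punctures. A pure braid preserving $\alpha_m$ is the product of an \emph{interior} braid of $B_m$ and of the cable of an \emph{exterior} braid of $B_{n-m+1}$. The cable is obtained by replacing the first strand with $m$ parallel strands. In the exterior braid we give this first strand the weight $\omega_1+\dots+\omega_m$, so that cabling preserves the cost. The full twist $\Delta^2$ generates the centre of $B_n$ for $n\geq3$.

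\begin{lemma}
\label{lem:cable}
If $w$ represents $\Delta^{2j}$, then $\cost(w)$ is at least $|j|$ times the cost of a positive word for~$\Delta^2$. If $w$ represents a pure braid preserving~$\alpha_m$, then its interior and exterior braids are represented by words $u,u'$ with $\cost(u)+\cost(u')\leq\cost(w)$.
\end{lemma}

The second assertion is the braid version of a standard device for crossing numbers of graphs, where parallel edges are redrawn along the least crossed one.

\paragraph{Subsurfaces. Detours.}
Let $n\geq3$, let $\Gamma=B_n/\langle\Delta^2\rangle$, and let $S$ be the image of $\{\sigma_i^{\pm1}\}$. The group $\Gamma$ has finite index in the mapping class group of the sphere $\Sigma$ with $n+1$ punctures. Its action on the curve graph $X$ of $\Sigma$ is acylindrical and non-elementary~\cite{MM,Bo}, so \S~\ref{sec:hyp} applies.

A \emph{domain} is a connected essential subsurface $W\subseteq\Sigma$ that is neither an annulus nor a pair of pants; $W=\Sigma$ is allowed. Fix a marking $\mu$ of~$\Sigma$. A braid $x$ is viewed in the curve graph $\CC(W)$ through the subsurface projection of~$x\mu$. We write $d_W(x,y)$ for the resulting distance, $(x|z)^W_y$ for the Gromov product, and $d_P(x,y)$ for the distance in the pants graph. The symbol $\asymp$ means equality up to multiplicative and additive constants, and $[t]_K$ is $t$ if $t\geq K$ and $0$ otherwise. We use the following known facts.

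\begin{description}
\item[(S1)] The graphs $\CC(W)$ are uniformly hyperbolic and the projections are uniformly coarsely Lipschitz. For each large~$K$ we have $\sum_W[d_W(x,y)]_K\asymp d_P(x,y)$; in particular the sum is finite~\cite{MM}.
\item[(S2)] Every $x\in\Gamma$ is a product of $O(d_P(1,x)+1)$ factors, each a generator or a power of a Dehn twist from a fixed finite list, with exponents of total absolute value $O(|x|)$. This is obtained by cutting a resolution of a hierarchy~\cite{MM} at the moves that change the pants decomposition.
\item[(S3)] If $W,W'$ \emph{overlap}, meaning that they are neither disjoint nor nested, then for every $x$ one of $d_W(x,\partial W')$ and $d_{W'}(x,\partial W)$ is uniformly bounded~\cite{Beh}. A family of domains no two of which overlap has at most $n_0$ members, where $n_0$ depends only on~$n$.
\item[(S4)] Any $x,y,z\in\Gamma$ have a \emph{median} in~$\Gamma$, whose projection to every subsurface is uniformly close to the centre of the projected triangle~\cite{BM}.
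\item[(S5)] There is a quasi-isometric embedding of $\Gamma$ in a finite product of hyperbolic spaces, each built from the curve graphs of a family of annuli or of a family of domains~\cite{BBF}. It preserves medians up to a bounded error~\cite{HP}. The sum $\rho$ of the distances in the factors built from domains satisfies $\rho\asymp d_P$.
\item[(S6)] For a fixed surface, distances in the curve graph are computable in polynomial time~\cite{BW}. An arc of a curve in a fixed subsurface can be extracted in polynomial time from normal coordinates~\cite{AHT}. So $\|x\|$ is computable in polynomial time from a word for~$x$, and so is $d_W(x,y)$ for fixed~$W$, up to a uniformly bounded error.
\end{description}

Fix a large $K$, exceeding in particular the resulting error on Gromov products in~(S6).

\begin{definition}
The \emph{detour} of $y$ between $x$ and $z$ is $\beta(x,y,z)=\sum_W\bigl[(x|z)^W_y\bigr]_K$. The detour of a path is the largest $\beta(x,y,z)$ over its vertices $x,y,z$ taken in this order. For $n\leq2$ all detours are zero.
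\end{definition}

If $y^*$ is the median of $x,y,z$, then (S1), (S4) and (S5) give
\begin{equation}
\label{eq:detour}
\beta(x,y,z)\ \asymp\ d_P(y,y^*)\ \asymp\ \rho(x,y)+\rho(y,z)-\rho(x,z).
\end{equation}
In particular, another large threshold $K$ gives a comparable detour. Annuli are deliberately left out, so twisting back and forth does not count as a detour.

\paragraph{Straightening a diagram.}
A large detour can always be enclosed between two vertices to which Lemma~\ref{lem:cable} applies, after a bounded correction.

\begin{lemma}
\label{lem:local}
There is $c>0$ such that, for every $\eta>0$, there are a finite set $\mathcal W$ of domains and a constant $R_1$ with the following property. Let $x,y,z$ lie in this order on a path of length at most $L$ in~$B_n$, with $L$ large and $\beta=\beta(x,y,z)\geq\eta L$.
\begin{enumerate}
\item Consider the domains $W\in p\mathcal W$, with $p$ a vertex of the path, for which $(x|z)^W_y\geq3K$. They contribute at least $c\beta$ to the sum~$\beta$.
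\item There are vertices $p$ before $y$ and $q$ after $y$ such that $\beta(p,y,q)\geq c\beta$ and $p^{-1}q=ghg'$, where $|g|,|g'|\leq R_1$ and $h$ is either central or a pure braid preserving some~$\alpha_m$.
\end{enumerate}
\end{lemma}

By induction on the number of strands, such a detour can be removed at a bounded cost. A bounded number of removals is enough.

\begin{proposition}
\label{prop:straight}
For every $n$, all weights and every $\eta>0$, there is $C$ such that every word $w$ represents the same braid as a word of cost at most $\cost(w)+C$ whose path has detour at most $\eta\cost(w)+C$.
\end{proposition}

Paths of small detour stay in a small set that can be explored. This yields a worst-case bound.

\begin{theorem}
\label{thm:approx}
For every $n$ and every $\eta>0$, there are a constant $C_\eta$ and a deterministic algorithm that, given a word of length $\ell$ representing $x\in B_n$, finds a word of length at most $|x|+C_\eta$ representing $x$, in time $O(e^{\eta\ell})$. The same holds in $B_n/\langle\Delta^2\rangle$.
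\end{theorem}

\section{Uniform generation of group elements}
\label{sec:gen}

To draw from the balls of $\Gamma$, let $\LL$ consist of the normal forms preceded by any number of copies of a blank letter. This language is closed under factors, and $\LL_k$ is in bijection with $\Gamma_{\leq k}$. By Proposition~\ref{prop:count}, Lemma~\ref{lem:halving} applies. The sphere $\Gamma_k$ fills at least a fixed proportion of the ball, so it can be reached by rejection. It remains to carry out the tests.

\paragraph{Uniform generation, 1: almost uniform elements.}
We may ignore all links whose span exceeds a multiple of $\log(k/\zeta)$, where $\zeta$ is the error allowed, and treat the others by exhaustive search.

\begin{theorem}
\label{thm:general}
Let $\Gamma$ be an acylindrically hyperbolic group with a finite symmetric generating set~$S$. Assume that the word problem for words of length $\ell$ is solvable in time $e^{O(\ell)}$. There is a randomized algorithm that, given $k$ and $\zeta>0$, runs in time $\poly(k,1/\zeta)$ and outputs an element whose law is within $\zeta$, in total variation, of the uniform law on~$\Gamma_k$.
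\end{theorem}

\paragraph{Uniform generation, 2: exactly uniform braids.}
An exact sampler must treat every link. Exhaustive search is now too expensive, because the rate $\theta$ at which long links become rare may be very small. We use instead the estimate of Theorem~\ref{thm:approx} to prune the search, as in the $A^*$ algorithm~\cite{HNR}. The vertices that survive lie on almost shortest paths, and Proposition~\ref{prop:count} bounds their total number.

\begin{proposition}
\label{prop:test}
Let $\Gamma=B_n/\langle\Delta^2\rangle$ with $n\geq3$. From the normal form of $x$, the normal forms of $xs$ and $sx$ for $s\in S$ can be computed in a time $T(x)$ that satisfies $\sum_{|x|\leq k}T(x)\leq\poly(k)\,e^{vk}$.
\end{proposition}

This gives an exact sampler modulo the centre. A braid is determined by its image in $\Gamma$ and its exponent sum, which leads to the following algorithm.
\begin{enumerate}
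\item Draw $x$ uniformly in $\Gamma_{\leq k}$ by halving, and draw $j$ uniformly in $\{-k,\dots,k\}$.
\item List the set $Y(x)=\{y\in\Gamma:|y|+|y^{-1}x|\leq k\}$.
\item Find a shortest path from $(1,0)$ to $(x,j)$ in $Y(x)\times\{-k,\dots,k\}$, where the letter $\sigma_i^{\pm1}$ adds $\pm1$ to the second coordinate. If it exists and has length~$k$, output its word. Otherwise start again.
\end{enumerate}

\begin{theorem}
\label{thm:main}
For every $n\geq3$, this algorithm outputs a shortest word for a braid that is exactly uniform among the braids of $B_n$ with crossing number~$k$. Its expected running time is polynomial in~$k$.
\end{theorem}

The case $n=2$ is trivial.

\paragraph{Uniform generation, 3: counting.}
The ratios $\#\Gamma_{\leq i-1}/\#\Gamma_{\leq i}$ and the acceptance probability of the algorithm above are at least inverse polynomial, so they can be estimated by sampling. This gives a fully polynomial randomized approximation scheme for the number of braids with crossing number~$k$, and for the sizes of balls and spheres in Theorem~\ref{thm:general}. Moreover $0\leq\frac1k\log\#\Gamma_{\leq k}-v\leq\frac1k\log C$, and $B_n$ has the same growth rate as its central quotient. So all these growth rates can be estimated within $\zeta$ in randomized time $\poly(1/\zeta)$.

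\begin{thebibliography}{99}\small
\bibitem{AGJM} S. Abbes, S. Gou\"ezel, V. Jug\'e, J. Mairesse. Uniform measures on braid monoids and dual braid monoids. \emph{J. Algebra} 473, 2017.
\bibitem{AM} S. Abbes, J. Mairesse. Uniform generation in trace monoids. \emph{MFCS} 2015. arXiv:1506.02455.
\bibitem{AHT} I. Agol, J. Hass, W. Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. AMS} 358, 2006.
\bibitem{Beh} J. Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.} 10, 2006.
\bibitem{BM} J. Behrstock, Y. Minsky. Centroids and the rapid decay property in mapping class groups. \emph{J. London Math. Soc.} 84, 2011.
\bibitem{BW} M. Bell, R. Webb. Polynomial-time algorithms for the curve graph. arXiv:1609.09392.
\bibitem{Be} M. A. Berger. Minimum crossing numbers for 3-braids. \emph{J. Phys. A} 27, 1994.
\bibitem{BBF} M. Bestvina, K. Bromberg, K. Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES} 122, 2015.
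\bibitem{Bo} B. Bowditch. Tight geodesics in the curve complex. \emph{Invent. Math.} 171, 2008.
\bibitem{Ch} R. Charney. Geodesic automation and growth functions for Artin groups of finite type. \emph{Math. Ann.} 301, 1995.
\bibitem{DY} L. Ding, W. Yang. Growth gaps and exponential genericity in acylindrically hyperbolic groups. arXiv:2607.25578.
\bibitem{Fr} J. Fromentin. Experiments on growth series of braid groups. \emph{J. Algebra} 607, 2022.
\bibitem{FS} K. Fujiwara, Z. Sela. The rates of growth in a hyperbolic group. \emph{Invent. Math.} 233, 2023.
\bibitem{GG} V. Gebhardt, J. Gonz\'alez-Meneses. Generating random braids. \emph{J. Combin. Theory Ser. A} 120, 2013.
\bibitem{HP} M. Hagen, H. Petyt. Projection complexes and quasimedian maps. \emph{Algebr. Geom. Topol.} 22, 2022.
\bibitem{HNR} P. Hart, N. Nilsson, B. Raphael. A formal basis for the heuristic determination of minimum cost paths. \emph{IEEE Trans. Syst. Sci. Cybern.} 4, 1968.
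\bibitem{MS} N. Madras, G. Slade. \emph{The Self-Avoiding Walk}. Birkh\"auser, 1993.
\bibitem{MaMa} J. Mairesse, F. Math\'eus. Growth series for Artin groups of dihedral type. \emph{Internat. J. Algebra Comput.} 16, 2006.
\bibitem{MM} H. Masur, Y. Minsky. Geometry of the complex of curves. I, \emph{Invent. Math.} 138, 1999; II, \emph{Geom. Funct. Anal.} 10, 2000.
\bibitem{MaSi} P. Mathieu, A. Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169, 2020.
\bibitem{Ol} A. Yu. Ol'shanskii. Periodic factor groups of hyperbolic groups. \emph{Math. USSR Sb.} 72, 1992.
\bibitem{Os} D. Osin. Acylindrically hyperbolic groups. \emph{Trans. AMS} 368, 2016.
\bibitem{PR} M. Paterson, A. Razborov. The set of minimal braids is co-NP-complete. \emph{J. Algorithms} 12, 1991.
\bibitem{Sa} L. Sabalka. Geodesics in the braid group on three strands. \emph{Contemp. Math.} 360, 2004.
\bibitem{V} A. Vershik. Dynamic theory of growth in groups: entropy, boundaries, examples. \emph{Russian Math. Surveys} 55, 2000.
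\bibitem{Y} W. Yang. Statistically convex-cocompact actions of groups with contracting elements. \emph{Int. Math. Res. Not.}, 2019.
\end{thebibliography}

\clearpage
\section*{Appendix: proofs}

\noindent\textbf{Proof of Lemma~\ref{lem:halving}.}\quad
By induction, a trial produces every word of $\LL_k$ with the same probability, so the output is uniform. A trial succeeds with probability at least $C^{-2}$. Whether a trial takes place is independent of its outcome. By Wald's identity, the expected number of trials at depth $i$ of the recursion is therefore at most $(2C^2)^{i+1}$. The depth is $O(\log k)$, so the total is polynomial.

A trial at length $j$ makes a test at $w$ only if $uu'=ww'$ for a suffix $w'$ of~$u'$. Then $w'\in\LL$, so this has probability at most $\#\LL_{j-|w|}\,e^{-vj}\leq Ce^{-v|w|}$.\qed

\bigskip\noindent\textbf{Conventions on hyperbolic graphs.}\quad
When speaking of $X$ we identify $x\in\Gamma$ with $xo$. Thus $[x,y]$ is a geodesic of $X$ and $(x|y)$ is the Gromov product at~$o$. We take $\delta\geq1$ large enough to serve in all the usual definitions of hyperbolicity. Two facts will be used repeatedly.

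\begin{description}
\item[(A)] For every $t$ there is $D$, and then for every $r$ there is $R$, such that the following holds. If $d(p,p')\leq r$ and $d(q,q')\leq r$, and two points of $X$ at distance at least $D$ both lie within $t$ of $[p,p']$ and of $[q,q']$, then $d(p,q)\leq R$.
\item[(B)] If $z$ is within $t$ of $[1,z']$, then $[1,z]$ and $[1,z']$ stay $\delta$-close up to distance $\|z\|-t$ from~$o$.
\end{description}

Fact (B) is the thinness of triangles. For (A), fix one geodesic $[1,g]$ for each $g\in\Gamma_{\leq r}$. These geodesics have finitely many vertices in total. The element $p^{-1}q$ sends a pair of these vertices to within $2t+O(\delta)$ of another such pair, whose two points are at distance at least $D-2t-O(\delta)$. For $D$ large, acylindricity leaves finitely many elements for each choice of the two pairs.

Given a geodesic in a hyperbolic graph, we project each vertex of a path to a nearest point of it. The projection moves by bounded jumps. A \emph{slab} is a subsegment of length~$D$, where $D$ is a large constant. A \emph{traversal} of a slab is a subpath whose two ends project on opposite sides of it and whose other vertices project into it. A geodesic joining the ends of a traversal passes within $O(\delta)$ of both ends of the slab. So by (A), two traversals of the same slab of~$X$, both of length at most~$r$, are within a distance of each other in $\Gamma$ that depends only on~$r$.

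\proofof{Lemma~\ref{lem:meet}}
The projection of each path to $J$ runs from within $O(\delta)$ of one end to within $O(\delta)$ of the other. If $|J|$ is large, there are at least $|J|/2D$ disjoint slabs traversed by both paths. Choose one traversal for each path and each slab. For either path, these traversals have disjoint interiors, hence average length at most $2AD+1$. By Markov's inequality, some slab has both traversals of length at most $3(2AD+1)$. These traversals are within a bounded distance of each other in~$\Gamma$, and their images are within a bounded distance of~$J$.\qed

\proofof{Lemma~\ref{lem:back}}
We use Ol'shanskii's polygon lemma~\cite[Lemma~25]{Ol}. Split the sides of a geodesic $N$-gon into two classes, of total lengths $a$ and~$b$. If $a>\max\{\xi N,1000b\}$ with $\xi\geq3\cdot10^4\delta$, then two distinct sides of the first class contain $13\delta$-close segments of length greater than $\xi/1000$.

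Suppose the inequality fails. Apply this lemma with $\xi=\varepsilon M$ to the polygon with vertices $1,x_1,x_1x_2,\dots,x$, the closing side being alone in the second class. Let $J$ be the middle third of one of the two segments. Two distinct factors run over~$J$, and $|J|\geq\varepsilon M/3000$. Lemma~\ref{lem:meet} gives vertices $p$ and $q$ in these factors with $d(p,q)\leq R$, where $R$ does not depend on~$M$.

In $X$, the point $p$ is at distance at least $|J|-R$ from both ends of its factor. So the number of letters between $p$ and $q$ grows linearly with~$M$. Replacing them by at most $R$ letters saves more than $s$ letters when $M$ is large, a contradiction.\qed

\proofof{Proposition~\ref{prop:count}}
\emph{Separators.} Take high powers of three independent loxodromic elements. This gives a constant $c$ and, for every~$D$, a set $F$ of three elements with $\|f\|\geq D$ and with $(f|f'),(f^{-1}|f'^{-1})\leq c-\delta$ for $f\neq f'$. By hyperbolicity, for each $x$ at most one $f\in F$ has $(x^{-1}|f)>c$, and at most one has $(f^{-1}|x)>c$.

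A \emph{marker} is a pair $(x,f)\in\Gamma\times F$ with $(x^{-1}|f)\leq c$. Its \emph{level} is~$\|x\|$. It is \emph{$t$-close} to a geodesic if both $x$ and $xf$ are within $t$ of it.

Given $x_1,\dots,x_m$, choose $f_m,\dots,f_1$ in this order so that each $(x_i,f_i)$ is a marker and $(f_i^{-1}|x_{i+1}f_{i+1})\leq c$ for $i<m$. Put
\[
\Phi=\Phi(x_1,\dots,x_m)=x_1f_1\cdots x_mf_m.
\]
The broken geodesic through the points $x_1f_1\cdots x_if_i$ has sides of length at least $D-2c$ and Gromov products at most $c+\delta$ at its corners. By the local-to-global property, for large $D$ its corners are close to $[1,\Phi]$, with a bound independent of~$D$. Hence there is~$t$, independent of~$D$, such that $(x_1,f_1)$ is $t$-close to $[1,\Phi]$, and so is every marker $(x,f)$ with $xf=x_1$. Now fix $D$ large. By (A) and the bound on $(f|f')$, there is $R_0$ such that:

\begin{description}
\item[(M)] If two markers $(x,f),(x',f')$ of the same level are $(t+3\delta)$-close to one geodesic starting at~$o$, then $d(x,x')\leq R_0$. If moreover $x=x'$, then $f=f'$.
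\end{description}

\emph{Point 1.} Fix an integer $H$ much larger than $t+\delta+\max_F\|f\|$. Choose $Y\subseteq\Gamma_{\leq k}$ whose elements are pairwise at distance more than~$R_0$, have values $\|x\|$ congruent modulo~$H$, and number at least $\#\Gamma_{\leq k}/(H\,\#\Gamma_{\leq R_0})$. There are at least $2\#Y$ markers $(x,f)$ with $x\in Y$.

Call such a marker \emph{covered} if it is $(t+\delta)$-close to $[1,x']$ for some $x'\in Y$ with $\|x'\|>\|x\|$. In that case fix~$x'$. Among the elements $x''\in Y$ within $t+3\delta$ of $[1,x']$ and with $\|x''\|>\|x\|$, assign to the marker one with $\|x''\|$ minimal. By (B), the marker is $(t+2\delta)$-close to $[1,x'']$.

This assignment is injective. Suppose that distinct markers $(x,f)$ and $(y,g)$ receive the same~$x''$. By (M) their levels differ, say $\|x\|<\|y\|<\|x''\|$. By (B), $y$ is within $t+3\delta$ of the geodesic $[1,x']$ fixed for $(x,f)$. This contradicts the minimality of~$\|x''\|$.

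So the set $U$ of uncovered markers has at least $\#Y$ elements. At most one of them is $t$-close to a given geodesic starting at~$o$: two of the same level are excluded by (M), and of two with different levels the lower would be covered, by (B). Consequently, markers $(x_i,g_i)\in U$ can be recovered one after the other from $\Phi(x_1g_1,\dots,x_mg_m)$ and the list of separators~$f_i$. Therefore $(\#U)^m\leq3^m\,\#\Gamma_{\leq m(k+C)}$. Taking $m$-th roots and letting $m\to\infty$ gives $\#U\leq3e^{v(k+C)}$, which proves Point~1.

\emph{Point 2.} By (M), given $\Phi(x_1,\dots,x_m)$ and $\|x_1\|$ there are boundedly many possibilities for $(x_1,f_1)$. By induction, the map
\begin{equation}
\label{eq:code}
(x_1,\dots,x_m)\mapsto\bigl(\Phi(x_1,\dots,x_m),\|x_1\|,\dots,\|x_m\|\bigr)
\end{equation}
is at most $C^m$-to-one.

Let $\varepsilon>0$, and take an integer $M\geq1/\varepsilon$ such that Lemma~\ref{lem:back} holds for $s=0$ and factors of at most $2M$ letters. Let $N$ be the set to be counted, and let $m=\lfloor k/M\rfloor$, which we may assume positive. Cut the normal form of $x\in N$ once in each of its first $m$ windows of $M$ letters. This produces $M^m\#N$ distinct $(m+1)$-tuples.

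By Lemma~\ref{lem:back}, each tuple has $\sum\|x_i\|\leq2000\varepsilon mM$. There are at most $(6000\varepsilon M)^{m+1}$ lists of $m+1$ non-negative integers with such a sum. The values of $\Phi$ have length at most $k+C(m+1)$. So \eqref{eq:code} and Point~1 give
\[
M^m\#N\leq(C_1\varepsilon M)^{m+1}e^{vk},
\]
with $C_1$ independent of $\varepsilon$ and~$M$. For $\varepsilon=1/(eC_1)$ we obtain $\#N\leq Me^{-k/M}e^{vk}$.\qed

\proofof{Proposition~\ref{prop:links}}
Take $R$ from Lemma~\ref{lem:meet} with $A=8/\varepsilon_1$, and then take $L_0$ large. Cut the path of the normal form at all its vertices within $R$ of the path of~$w$. Let $w_ia$ and $w_jb$ be two consecutive such vertices, and suppose that $z=(w_ia)^{-1}w_jb$ is not a link.

These two vertices are joined by a part of the normal form, and also by a path going through $w_i$, along $w$, and through~$w_j$. Both paths have length at most $|j-i|+2R\leq2|j-i|$. Both run over the middle third $J$ of $[w_ia,w_jb]$, and $|J|\geq\varepsilon_1|j-i|/4$. By Lemma~\ref{lem:meet} they have vertices within $R$ of each other, with images within $R$ of~$J$. For $L_0$ large, these vertices are more than $R$ letters away from the ends of their paths. So an intermediate vertex of the normal form is within $R$ of the path of~$w$, a contradiction.\qed

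\proofof{Lemma~\ref{lem:cable}}
The sum of the costs of the crossings, counted with their signs, depends only on the braid. This gives the first assertion.

For the second, let $u$ be obtained from $w$ by deleting the last $n-m$ strands. For $i\leq m$, let $u_i$ be obtained by deleting the first $m$ strands except the $i$-th, which receives the weight $\omega=\omega_1+\dots+\omega_m$. Deleting strands is well defined on braids. So $u$ represents the interior braid and every $u_i$ represents the exterior braid. Checking each crossing gives
\[
\cost(w)=\cost(u)+\sum_{i=1}^m\frac{\omega_i}{\omega}\cost(u_i).
\]
Take for $u'$ the cheapest of the $u_i$.\qed

\proofof{Lemma~\ref{lem:local}}
Let $y^*$ be the median of $x,y,z$. Choose the slab length $D$ much larger than~$K$, and then $K_1$ much larger than~$D$. For every domain $W$ with $d_W(y,y^*)\geq K_1$, take a geodesic from $y$ to $y^*$ in $\CC(W)$. Pack it with disjoint slabs that stay at distance at least $K_1/3$ from both ends. By (S1) and~\eqref{eq:detour}, the total number $N$ of slabs satisfies $N\geq c_1\beta$ once $\beta$ is large, with $c_1>0$ independent of~$\eta$.

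\emph{Ordering the slabs.} Within one domain, say that a slab \emph{precedes} those farther from~$y$. Now let $W,W'$ be two of our domains that overlap. Applying (S3) to $y$ and to $y^*$ shows that, up to exchanging them, $\partial W'$ is close to $y^*$ in $\CC(W)$ and $\partial W$ is close to $y$ in $\CC(W')$. In that case say that the slabs of $W$ precede those of~$W'$. A vertex that projects into a slab of $W'$ is far from $\partial W$ in $\CC(W')$. By (S3) it is close to $y^*$ in $\CC(W)$.

Thus a vertex that projects into a slab projects beyond every slab preceding it. Among any $n_0+1$ slabs, one precedes another. In particular, a vertex projects into at most $n_0$ slabs.

\emph{Short traversals.} Each of the two parts of the path, from $y$ back to $x$ and from $y$ to~$z$, traverses every slab. For either part, one traversal per slab can be chosen, with total length at most $n_0L+N$. Since $N\geq c_1\eta L$, there is $r=r(\eta)$ such that at least $N/2$ slabs have both traversals of length at most~$r$. Call these slabs \emph{good}.

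Let $p$ be a vertex of such a traversal, in a domain~$W$. The ends of the traversal are within $r$ of~$p$, and they are at distance at least $K$ in $\CC(W)$. By (S1), $p^{-1}W$ belongs to a finite set $\mathcal W$ depending only on~$r$. A domain carrying $j\geq1$ slabs has $(x|z)^W_y\geq\max\{3K,j\}$. This proves Point~1.

\emph{Enclosing the detour.} By Tur\'an's theorem applied to the good slabs, one of them is preceded by at least $N/(4n_0)-1$ slabs. Let $p$ and $q$ be interior vertices of its two traversals. Both project beyond all the preceding slabs. So a domain $W'$ carrying $j\geq1$ of these slabs has $(p|q)^{W'}_y\geq\max\{K,j\}$. Hence $\beta(p,y,q)\geq N/(4n_0)-1$.

Let $W$ be the domain of the chosen slab. If $W=\Sigma$, then by (A) the images of $p$ and $q$ in $\Gamma$ are at bounded distance, and we can take $h$ central. Otherwise $W$ has an essential boundary curve~$\alpha$, enclosing $m$ punctures of the disc with $2\leq m<n$. The curves $p^{-1}\alpha$ and $q^{-1}\alpha$ lie in a finite set. So they equal $g\alpha_m$ and $g'^{-1}\alpha_m$ with $g,g'$ bounded, and $h=g^{-1}p^{-1}qg'^{-1}$ preserves~$\alpha_m$. Changing $g'$ by a bounded element of the stabilizer of $\alpha_m$ makes $h$ pure.\qed

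\proofof{Proposition~\ref{prop:straight}}
We use induction on~$n$, for all weights at once. There is nothing to prove for $n\leq2$. Let $L=\cost(w)$. We may assume $L$ large, by adjusting~$C$. Write $E(x,y,z)=\rho(x,y)+\rho(y,z)-\rho(x,z)$.

\emph{Removing one detour.} Consider a path of cost at most $2L$ and detour greater than~$\eta L$. Its length is at most~$2L$. Lemma~\ref{lem:local} and~\eqref{eq:detour} give vertices $p,y,q$ in this order, with $p^{-1}q=ghg'$ and
\[
E(p,y,q)\geq4\lambda,\qquad\text{where }\lambda=c_2\eta L
\]
and $c_2>0$ is a constant. We claim that the part from $p$ to $q$ can be replaced, at an extra cost bounded independently of~$L$, by a path on which $E\leq\lambda$ for all ordered triples.

Adding boundedly many letters at both ends of this part gives a word for~$h$. The weights for this word are a permutation of the original ones. By~\eqref{eq:detour}, it suffices to find, for any given $\eta'>0$, a word for $h$ with bounded extra cost and with detour at most $O(\eta'L)$ plus a constant.

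If $h$ is central, use a power of a positive word for~$\Delta^2$. It costs no more by Lemma~\ref{lem:cable}, and its path has bounded image in~$\Gamma$.

Otherwise take $u,u'$ from Lemma~\ref{lem:cable}. Both have fewer than $n$ strands, so we may straighten them by the induction hypothesis with parameter~$\eta'$. Follow the straightened interior word, and then the cable of the straightened exterior word. This represents $h$ with bounded extra cost, and its path stays within a bounded distance of the stabilizer of~$\alpha_m$. The path therefore has bounded projection to every domain met essentially by~$\alpha_m$. Every other domain is a domain of the interior or of the exterior surface. There the projection follows that of the corresponding straightened word, up to a bounded error, and is constant up to a bounded error during the other half of the path. Raising the threshold $K$ absorbs these errors. So the detour is at most a constant times the sum of the two detours, plus a constant. This proves the claim.

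\emph{Termination.} For a path $\gamma$, let
\[
V(\gamma)=\max\sum_{i=1}^m\bigl(\rho(x_{i-1},x_i)-\lambda\bigr),
\]
where the maximum is over all sequences $x_0,\dots,x_m$ of vertices taken in order, starting and ending with the endpoints. For paths of cost at most $2L$ we have $-\lambda\leq V\leq O(L)$.

The replacement lowers $V$ by at least~$\lambda$. To see this, take an optimal sequence for the new path. Inserting $p$ and $q$ lowers its sum by at most~$2\lambda$. Deleting, one at a time, its vertices between $p$ and $q$ does not lower the sum, because $E\leq\lambda$ there. The result is a sequence for the old path, and inserting $y$ raises its sum by at least~$3\lambda$.

Starting from $w$, we can thus make only $O(1/\eta)$ replacements while the cost stays below~$2L$. Their total extra cost is bounded independently of~$L$, so for large $L$ the cost does stay below~$2L$. The process therefore stops at a path of detour at most~$\eta L$.\qed

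\proofof{Theorem~\ref{thm:approx}}
Assume $n\geq3$, and let $\eta'>0$ be small. Proposition~\ref{prop:straight}, applied to a shortest word with unit weights, gives a path from $1$ to $x$ of length at most $|x|+C$ whose vertices $y$ satisfy $\beta(1,y,x)\leq\eta'\ell+C$.

Run a breadth-first search from $1$, to depth $\ell+C$. When a new vertex $y$ is reached, we know a path from $1$ through $y$ to $x$ of length at most $3\ell+2C$. List the polynomially many distinct domains $W\in p\mathcal W$ of Lemma~\ref{lem:local}, for this path and the parameter~$\eta'$. Estimate each $(1|x)^W_y$ by (S6), after translating by~$p^{-1}$, and let $\widehat\beta$ be the sum of the estimates that are at least~$2K$. Keep $y$ if $\widehat\beta\leq2(\eta'\ell+C)$, and discard it otherwise. Vertices are stored by their Garside normal forms, so each one takes polynomial time.

Since $\widehat\beta\leq2\beta(1,y,x)$, the path above is kept entirely, and the search finds a word of length at most $|x|+C$. By Point~1 of Lemma~\ref{lem:local}, for large $\ell$ every kept vertex satisfies $\beta(1,y,x)=O(\eta'\ell)$. Here and below the implied constants do not depend on~$\eta'$.

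It remains to count these vertices. Let $y^*$ be the median of $1,y,x$. Under the embedding (S5), it lies within a bounded distance of a fixed product of geodesics of length $O(\ell)$. So it has length $O(\ell)$ and takes $\poly(\ell)$ values. The element $(y^*)^{-1}y$ of $\Gamma$ has length $O(\ell)$, and $d_P(y^*,y)=O(\eta'\ell)$ by~\eqref{eq:detour}. By (S2), it takes at most
\[
e^{O(\eta'\ell)}\binom{O(\ell)}{O(\eta'\ell)}\leq\exp\bigl(O(\eta'\log(1/\eta'))\,\ell\bigr)
\]
values. The exponent sum of $y$ takes $O(\ell)$ values. For $\eta'$ small enough, the total time is $O(e^{\eta\ell})$.

For the quotient, apply this with a smaller $\eta$ to all the braids $x\Delta^{2j}$ with $|j|\leq\ell$, and return the shortest result. Comparing exponent sums shows that a shortest lift is among them.\qed

\proofof{Theorem~\ref{thm:general}}
Let $L\geq L_0$. To test whether $ws$ is a normal form, consider all pairs of its sites with $|j-i|\leq L$. Compute the normal forms of the corresponding elements by exhaustive search, in time $e^{O(L)}$ each, and run Dijkstra's algorithm. By Proposition~\ref{prop:links}, the answer is correct unless $ws$ has a link of span greater than~$L$.

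For large $L$, such a link forces $w$ to have a slow factor of length at least~$L$. By Proposition~\ref{prop:count}, applied to that factor and to the parts before and after it, at most $\poly(j)\,e^{vj-\theta L}$ words of $\LL_j$ have this property.

Couple our algorithm with the halving algorithm that uses exact tests, both followed by rejection to the sphere. By Lemma~\ref{lem:halving}, they differ with probability at most $\poly(k)\,e^{-\theta L}$. This is at most $\zeta/2$ for some $L=O(\log(k/\zeta))$. By Markov's inequality, stopping after $\poly(k)/\zeta$ steps of the sampler adds an error of at most~$\zeta/2$.\qed

\proofof{Proposition~\ref{prop:test}}
Let $w$ be the normal form of $x\in\Gamma_k$ with the letter $s$ added at one end. Its factors have excess at most~$2$. Its links can be listed in polynomial time by (S6). By Proposition~\ref{prop:links} it suffices to find their normal forms. Links of bounded span take bounded time, so we consider a link $z$ of large span~$\ell$. It satisfies $|z|=\ell+O(1)$ and $\|z\|\leq\varepsilon|z|/2000$.

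\emph{The search.} Fix $\eta=\theta/8$. Theorem~\ref{thm:approx} provides estimates $h(g)$ with $|g|\leq h(g)\leq|g|+C_\eta$. Run a breadth-first search from~$1$, keeping a vertex $y$ first reached at depth $i$ only if
\[
i+h(y^{-1}z)\leq h(z)+C_\eta.
\]
All vertices of all shortest paths to $z$ are kept, so the normal form of $z$ is found. Every kept vertex satisfies
\begin{equation}
\label{eq:near}
|y|+|y^{-1}z|\leq|z|+2C_\eta.
\end{equation}
Let $N(z)$ be the number of solutions $y$ of~\eqref{eq:near}. The estimates are made on words of length $2\ell+O(1)$, so the search takes time at most $\poly(\ell)\,e^{2\eta\ell}N(z)$.

\emph{The total cost.} If $y$ satisfies~\eqref{eq:near}, the normal forms of $y$ and $y'=y^{-1}z$ form a word of bounded excess. Apply Lemma~\ref{lem:back} with $\varepsilon/10$ in place of~$\varepsilon$, with $m=2$ and with $M=|z|+2C_\eta$. For large $\ell$ it gives $\|y\|+\|y'\|\leq\varepsilon|z|/2$. The longer of $y$ and $y'$ has length at least $|z|/2$, so it is slow. The pair $(y,y')$ determines $(y,z)$. Hence Proposition~\ref{prop:count} gives
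\[
\sum_zN(z)\leq\poly(\ell)\,e^{v\ell-\theta\ell/2},
\]
the sum being over all elements that can occur as links of span~$\ell$.

For a fixed letter $s$ and a fixed pair of sites of span~$\ell$, a given $z$ arises from $O(e^{v(k-\ell)})$ elements $x\in\Gamma_k$. Indeed $z$ determines the factor between the two sites, and only the rest of the word remains to be chosen. The time spent on this pair of sites, summed over~$x$, is therefore at most
\[
\poly(\ell)\,e^{v(k-\ell)}\,e^{2\eta\ell}\,e^{v\ell-\theta\ell/2}\leq\poly(k)\,e^{vk}.
\]
Summing over the $O(k^2)$ pairs of sites, and then over the spheres of the ball, completes the proof.\qed

\proofof{Theorem~\ref{thm:main}}
Since $\Delta^2$ has non-zero exponent sum, a pair $(x,j)$ corresponds to at most one braid. Every word of length at most $k$ for that braid gives a path in $Y(x)\times\{-k,\dots,k\}$. So Step~3 accepts exactly when the braid exists and has crossing number~$k$. Each such braid corresponds to exactly one pair, and the pairs are drawn uniformly. Hence the output is uniform.

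A shortest word for an element of $\Gamma_k$ represents a braid with crossing number~$k$. So a round is accepted with probability at least
\[
\frac{\#\Gamma_k}{(2k+1)\,\#\Gamma_{\leq k}}\geq\frac1{C(2k+1)}.
\]

Step~1 takes expected polynomial time by Lemma~\ref{lem:halving} and Proposition~\ref{prop:test}. For Step~2, note that $Y(x)$ contains every shortest path from $1$ to any of its elements. It can therefore be listed by a search from $1$ that stores the normal forms of $y$ and $y^{-1}x$, and updates them for the neighbours of $y$ by Proposition~\ref{prop:test}. The map $(x,y)\mapsto(y,y^{-1}x)$ is injective. So the time for Steps~2 and~3, summed over $x\in\Gamma_{\leq k}$, is at most
\[
\poly(k)\sum_{|y|+|y'|\leq k}\bigl(1+T(y)+T(y')\bigr)\leq\poly(k)\,e^{vk}.
\]
Dividing by $\#\Gamma_{\leq k}\geq e^{vk}$ shows that a round takes expected polynomial time. The expected number of rounds is $O(k)$, and Wald's identity concludes the proof.\qed

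\end{document}
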